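\documentclass[reqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\Large\textsc{Global existence uniformly in viscosity for the compressible Navier--Stokes--Poisson system in $\R^2$}}
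\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the compressible Navier--Stokes--Poisson (NSP) system in $\R^2$ with viscosity of size $\ep\in(0,1]$. We prove that smooth perturbations of the constant state which are small independently of $\ep$ give global solutions, provided that the rotational part of the initial velocity is of size $\ep^{1-\gamma}$ for a fixed small $\gamma>0$. Previously the lifespan was only known to exceed $\ep^{-(1-\vartheta)}$, for neutral data of size $\vartheta$ with rotational part of size $\vartheta\ep$. We do not assume neutrality, so the electric energy may be infinite. We also obtain global non-neutral solutions of the two-dimensional Euler--Poisson system, and we justify the inviscid limit uniformly for all time.
\end{abstract}

\section{Introduction and main results}

The Navier--Stokes--Poisson system describes a viscous gas of electrons moving in its own electric field over a fixed background of ions. We consider its initial value problem (IVP) in $\R^2$,
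\begin{gather}
\partial_t\rho+\dv(\rho u)=0,\label{nsp1}\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla P(\rho)=\rho E+\ep Lu,\qquad Lu=\mu\Delta u+(\mu+\nu)\nabla\dv u,\label{nsp2}\\
E=\nabla\Phi,\qquad\Delta\Phi=\rho-1,\qquad E\to0\ \text{ as }|x|\to\infty,\label{nsp3}\\
(\rho,u)(x,0)=(\rho_0,u_0)(x).\label{nsp4}
\end{gather}
Here $\rho>0$ is the density, $u$ the velocity, $E$ the electric field, and $\ep\in(0,1]$ the inverse Reynolds number. The pressure $P$ is smooth with $P'>0$, and the constants $\mu,\nu$ satisfy $\mu>0$ and $2\mu+\nu>0$. We choose units such that $P'(1)=1$ and $2\mu+\nu=1$. For $\ep=0$ this is the Euler--Poisson system for electrons.

At fixed viscosity the stability of the state $(1,0)$ has been studied extensively. In $\R^3$, Li--Matsumura--Zhang \cite{LMZ} proved global existence and optimal decay for small data in $H^l\cap L^1$. Their key observation is that the electric field changes the spectrum at low frequency. The two acoustic eigenvalues tend to $\pm i$ instead of $0$, so the field and the momentum rotate into one another, and both decay more slowly than the density. Decay was later derived by energy methods by Wang \cite{W}, and critical spaces in dimensions two and higher were treated by Chikami--Danchin \cite{CD}. For recent work on global strong solutions in two dimensions at fixed viscosity, see \cite{DZ,HP}. When the perturbative results are applied to \eqref{nsp1}--\eqref{nsp4}, the admissible size of the data tends to zero with $\ep$.

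Without viscosity, the same spectral gap gives Klein--Gordon dispersion. Guo \cite{G} combined it with the normal form of Shatah \cite{Sh} to construct small global irrotational flows in $\R^3$, under the neutrality condition $\int(\rho_0-1)dx=0$. Germain--Masmoudi--Pausader \cite{GMP} removed this condition in $\R^3$. For neutral data, the problem was solved in $\R^2$ by Ionescu--Pausader \cite{IP} and Li--Wu \cite{LW}, and on the line by Guo--Han--Zhang \cite{GHZ}.

It is then natural to ask for global stability with a threshold independent of $\ep$, except for the rotational part of the velocity. Rousset--Sun \cite{RS} proved this in $\R^3$, with a rotational part of size $\ep$. In $\R^2$ the question has remained open. The best result is due to Sun \cite{S}: neutral data of small size $\vartheta$, with rotational part of size $\vartheta\ep$, have lifespan at least $\ep^{-(1-\vartheta)}$. As explained in \cite{S}, viscosity creates vorticity even from irrotational data. The source of the rotational velocity decays at best like $(1+t)^{-1}$ in $L^2$, and the resulting logarithmic growth stops the argument before the time $\ep^{-1}$.

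The purpose of this paper is to settle the two-dimensional problem. We use the rotation between $E$ and $u$ found in \cite{LMZ} at the nonlinear level, through the identity
\begin{equation}\label{rot}
\partial_tE=-\QQ u-\QQ((\rho-1)u),\qquad\QQ=\nabla\Delta^{-1}\dv,\quad\PP=I-\QQ .
\end{equation}
It says that the potential velocity is a time derivative up to quadratic terms. Hence the deformation of the vortical flow by the waves can be removed by a correction of its energy, and so can the transport of the waves by the slowly decaying Coulomb tail. Conversely, dispersion allows the waves to tolerate a vortical flow much larger than $\ep$. This margin absorbs the growth found in \cite{S}.

Our first theorem gives global existence. We write $E_0=\nabla\Delta^{-1}(\rho_0-1)$.

\begin{theorem}\label{thm1}
There are an integer $N$ and constants $\delta_*,C>0$, independent of $\ep$, such that the following holds with $\gamma=\frac1{10N}$ and $\kappa=\frac1{210}$. Let $\ep\in(0,1]$ and $0<\delta_0\le\delta_*$, and assume that
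\begin{gather}
\|(\rho_0-1,u_0)\|_{H^{N+1}\cap L^1}\le\delta_0,\label{data1}\\
\|\PP u_0\|_{L^2}\le\delta_0\ep^{3/4},\qquad\|\curl u_0\|_{L^4}\le\delta_0\ep^{1-\gamma}.\label{data2}
\end{gather}
Then the IVP \eqref{nsp1}--\eqref{nsp4} has a unique global classical solution with
\begin{equation}\label{class}
(\rho-1,\ u-E_0\sin t,\ E-E_0\cos t)\in C([0,\infty);H^{N+1}).
\end{equation}
For all $t\ge0$ it satisfies
\begin{gather}
\|(\rho-1,\nabla\rho,\nabla u)(t)\|_{H^N}+\|(u,E)(t)\|_{L^{10/3}}+\|(\rho-1,\nabla u)\|_{L^2(\R_+;W^{1,\infty})}\le C\delta_0,\label{est1}\\
\|\PP u(t)\|_{L^2}\le C\delta_0\ep^{3/4},\qquad\|\curl u(t)\|_{L^4}\le C\delta_0\ep^{1-\gamma},\label{est2}\\
\|(\rho-1,u,E)(t)\|_{L^\infty}\le C\delta_0\big((1+t)^{-\kappa}+\ep^\kappa\big).\label{est3}
\end{gather}
Moreover, for each $\ep$ the left side of \eqref{est3} tends to zero as $t\to\infty$.
\end{theorem}

Since neutrality is not assumed, we obtain the two-dimensional counterpart of the existence theorem of \cite{GMP}.

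\begin{theorem}\label{thm2}
Assume \eqref{data1} with $\delta_0\le\delta_*$, and $\curl u_0=0$. Then the IVP \eqref{nsp1}--\eqref{nsp4} with $\ep=0$ has a unique global solution $(\rho^0,u^0,E^0)$ in the class \eqref{class}. It is irrotational and satisfies \eqref{est1} and \eqref{est3} with $\ep=0$.
\end{theorem}

The inviscid limit holds on the whole time axis.

\begin{theorem}\label{thm3}
Let $(\rho_0,u_0)$ be as in Theorem \ref{thm2}. Let $(\rho_0,u_0^\ep)$ satisfy \eqref{data1}--\eqref{data2}, with $u_0^\ep\to u_0$ in $L^2$ as $\ep\to0$. Then the corresponding solutions satisfy
\[
\lim_{\ep\to0}\ \sup_{t\ge0}\|(\rho^\ep-\rho^0,u^\ep-u^0,E^\ep-E^0)(t)\|_{L^\infty}=0 .
\]
\end{theorem}

\begin{remark}
The assumptions hold for $u_0=\nabla\phi_1+\ep^{1-\gamma}\nabla^\perp\phi_2$, where $\rho_0-1,\phi_1,\phi_2$ are any fixed small Schwartz functions. Thus the Reynolds number of the vortical flow may itself tend to infinity, which is not allowed in \cite{RS,S}. On the other hand, we use many more derivatives than those papers, and $N,\gamma,\kappa$ are not claimed to be optimal.
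\end{remark}

\begin{remark}
If $\int(\rho_0-1)dx\neq0$, then $E_0\notin L^2(\R^2)$. By \eqref{class}, this tail of infinite energy passes periodically between the field and the velocity. This is the two-dimensional form of the slow decay found in \cite{LMZ}.
\end{remark}

\begin{remark}
Several tools are borrowed. The frequency splitting at $\ep|\xi|^2\sim1$ and the uniform dispersive estimate come from \cite{RS,S}, and the bilinear normal form from \cite{Sh}. Cubic corrections of quasilinear energies appear, for example, in \cite{HITW}, and for the inviscid Euler--Poisson system in \cite{GHZ,Z}. The better decay of derivatives of a charged solution was exploited in \cite{GMP}. The dissipation of the density is obtained from a variant of the cross term of \cite{MN}. The operator \eqref{gal} is modelled on the oscillating frames of plasma physics.
\end{remark}

\noindent\textbf{Notations}: $a\ls b$ means $a\le Cb$ with $C$ independent of $\ep$, of time and of the size of the solution. We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm, $\jb\xi=(1+|\xi|^2)^{1/2}$, $\Lambda=\jb D$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $D_t=\partial_t+u\cdot\nabla$. The $R_j$ are the Riesz transforms, and repeated spatial indices are summed. In mixed norms such as $L^qL^p$, the first exponent refers to $t\in[0,T]$.

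\medskip
Section \ref{sec2} contains the spectral analysis of the linearized system. Section \ref{sec3} gives the energy estimates. Section \ref{sec4} gives the $L^p$ decay estimates and the proofs of the theorems.

\section{Spectral analysis of the linear semigroup}\label{sec2}

Set $n=\rho-1$, $d=\dv u$ and $f=(n,d)^t$. The linearized equation for $f$ is $\partial_tf=Af$, where
\begin{equation}\label{A}
A=A_0+A_1\Delta+\ep A_2\Delta,\quad
A_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\
A_1=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\
A_2=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
With $r=|\xi|$, the eigenvalues of the symbol $A(\xi)$ are
\[
\lambda_\pm=-\tfrac12\ep r^2\pm ib,\qquad b=\sqrt{1+r^2-\tfrac14\ep^2r^4}.
\]

Consider first the lower frequencies $\ep r^2\le\frac14$. There $b\sim\jb\xi$, the derivatives of $b$ of positive order are bounded uniformly in $\ep$, and
\[
\frac{b'}r=\frac{1-\frac12\ep^2r^2}b\ge\frac1{2b},\qquad
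b''=\frac{1-\frac32\ep^2r^2-\frac34\ep^2r^4+\frac18\ep^4r^6}{b^3}\ge\frac1{2b^3}.
\]
So the Hessian of $b$ is bounded below by a constant times $\jb\xi^{-3}I$. Let $\chi$ be a smooth function equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Then
\begin{equation}\label{low}
\chi(\ep r^2)e^{tA(\xi)}=e^{-\ep tr^2/2}\sum_\pm e^{\pm itb}a_\pm(\xi),\qquad a_\pm=\chi(\ep r^2)\frac{A(\xi)-\lambda_\mp I}{\pm2ib}.
\end{equation}
The amplitudes $a_\pm$ and their derivatives grow at most polynomially, uniformly in $\ep$. We apply stationary phase on each ball of a unit partition of frequency space and sum. For a large absolute even integer $l$, the kernel of $e^{\pm itb}a_\pm\jb\xi^{-l}$ is then $O(\jb t^{-1})$. Interpolation with the $L^2$ bound gives
\begin{equation}\label{disp}
\|e^{\pm itb(D)}a_\pm(D)\Lambda^{-l}g\|_p\ls\jb t^{-(1-2/p)}\|g\|_{p'},\qquad2\le p\le\infty .
\end{equation}

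Next consider the higher frequencies $\ep r^2\ge\frac18$. If the eigenvalues are not real, their real part is at most $-\frac1{16}$. If they are real, they are at most $-\lambda_+\lambda_-/|\lambda_++\lambda_-|=-(1+r^2)/(\ep r^2)\le-1$. Putting $A(\xi)$ in triangular form by a unitary matrix, we get
\begin{equation}\label{high}
|e^{tA(\xi)}|\ls(1+t|A(\xi)|)e^{-t/16}\ls\jb\xi^2e^{-t/32}.
\end{equation}

Finally, the gap at $\xi=0$ excludes resonances among three inviscid waves. We recall the standard bound
\begin{equation}\label{nonres}
\Big|\sum_{j=1}^3\sigma_j\jb{\xi_j}\Big|\ge\frac1{4\min_j\jb{\xi_j}}\qquad\text{if }\sigma_j=\pm1,\quad\xi_1+\xi_2+\xi_3=0 .
\end{equation}
It suffices to check it for the signs $(+,+,-)$ with $|\xi_1|\le|\xi_2|$. If $|\xi_3|\le|\xi_1|$, the sum is at least $1$. Otherwise we divide
\[
(\jb{\xi_1}+\jb{\xi_2})^2-\jb{\xi_3}^2\ge2(\jb{\xi_1}\jb{\xi_2}-|\xi_1||\xi_2|)\ge\jb{\xi_2}/\jb{\xi_1}
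\]
by $\sum_j\jb{\xi_j}\le4\jb{\xi_2}$.

\section{$L^2$ estimates uniform in viscosity}\label{sec3}

\subsection{Reformulation of the problem}

Let $w=\QQ u$, $v=\PP u$ and $\omega=\curl u$, so that $Lu=\nabla d+\mu\nabla^\perp\omega$. Let $c=\sqrt{P'(\rho)}$ and $q=\int_1^\rho s^{-1}\sqrt{P'(s)}\,ds=n+O(n^2)$. The system takes the symmetric form
\begin{equation}\label{sym}
D_tq+cd=0,\qquad D_tu+c\nabla q=E+\ep\rho^{-1}Lu .
\end{equation}
Taking the divergence and the curl gives
\begin{align}
D_td&=-\dv(c\nabla q)+n-\partial_iu_j\partial_ju_i+\ep\dv(\rho^{-1}Lu),\label{eqd}\\
D_t\omega&=-d\omega+\ep\curl(\rho^{-1}Lu).\label{eqom}
\end{align}

\underline{\it Short time existence.} By \eqref{data1}, $\|E_0\|_{10/3}\ls\delta_0$. Put $\bar E=\chi(|D|^2)E_0$. Then $\bar E$ is bounded, $\nabla\bar E\in H^\infty$ and $E_0-\bar E\in H^{N+2}$. For $\tilde u=u-\bar E\sin t$ and $\tilde E=E-\bar E\cos t$, equations \eqref{sym} and \eqref{rot} become
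\begin{equation}\label{loc}
D_tq+cd=0,\quad\partial_t\tilde u+u\cdot\nabla u+c\nabla q=\tilde E+\ep\rho^{-1}Lu,\quad\partial_t\tilde E=-\QQ(\tilde u+nu).
\end{equation}
This is the compressible Navier--Stokes (or Euler) system with a smooth bounded drift, sources in $H^\infty$, and terms of order zero which are locally Lipschitz on $H^{N+1}$. The usual iteration \cite{K,MN} gives a unique local solution $(q,\tilde u,\tilde E)\in C([0,T];H^{N+1})$. It continues as long as this norm is bounded and $\rho$ stays near $1$. The constraints $\dv E=n$ and $\curl E=0$ are propagated, and $v=\PP\tilde u\in L^2$. If $(n,\nabla n,\nabla u)$ stays small in $H^N$, then \eqref{loc} shows that $\|(\tilde u,\tilde E)\|_2$ grows at most exponentially, so the solution is global. The energy identities below are justified by the usual mollification.

\underline{\it The a priori assumption.} The absolute integers $M\ll N$ will be fixed below. Define
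\begin{gather*}
\cE=\|(n,\nabla n,\nabla u)\|_{H^N},\qquad Z=\|(n,\nabla n,\nabla u)\|_{W^{M,5}},\qquad X=\|(u,E)\|_{10/3},\\
\cD=\|J\Lambda q\|_{H^N}+\ep^{1/2}\|\nabla^2u\|_{H^N},\qquad J=\ep^{1/2}|D|(1-\ep\Delta)^{-1/2},
\end{gather*}
and
\begin{align*}
\mathcal N_1(T)={}&\|\cE\|_{L^\infty}+\|\cD\|_{L^2}+\ep^{-3/4}\|v\|_{L^\infty L^2}+\ep^{-1/4}\|\nabla v\|_{L^2L^2}+\ep^{\gamma-1}\|\omega\|_{L^\infty L^4},\\
\mathcal N_2(T)={}&\|Z\|_{L^2}+\|X\|_{L^6}.
\end{align*}
From now on we assume that
\begin{equation}\label{boot}
\mathcal N_1(T)+\mathcal N_2(T)\le\delta,\qquad\delta_0\le\delta\ll1,
\end{equation}
and we write $\delta_1=\delta_0+\delta^{3/2}$. Our aim is to prove $\mathcal N_1+\mathcal N_2\ls\delta_1$. By the Moser inequalities, $n$ may be replaced by $q$ in $\cE$ and $Z$. Since $\ep\le1$, we also have
\begin{equation}\label{diss}
\ep^{1/2}\|\nabla(n,\nabla u)\|_{H^N}\ls\cD .
\end{equation}

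\underline{\it Commutators.} Let $m$ be one of the operators $I$, $\Lambda^{-1}$, $\partial_i\Lambda^{-1}$, $R_iR_j$. Let $\mathcal C_a$ be either $[\Lambda,a]$ or $[m,a]\partial_l$. The theorems of Calder\'on \cite{C} and Coifman--Meyer \cite{CM} give
\begin{equation}\label{cal}
\|\mathcal C_ag\|_p\ls\|\nabla a\|_\infty\|g\|_p,\qquad1<p<\infty .
\end{equation}
For integers $j\ge0$ it follows that
\begin{equation}\label{cal2}
\|\mathcal C_ag\|_{W^{j,p}}\ls\|\nabla a\|_\infty\|g\|_{W^{j,p}}+\|\nabla a\|_{W^{j,p}}\|g\|_{W^{1,5}} .
\end{equation}
Indeed, we use \eqref{cal} when all derivatives fall on $g$. The other terms need no cancellation. They are bounded by the Moser inequality, using $\|mg\|_\infty\ls\|g\|_{W^{1,5}}$ and
\begin{equation}\label{Lam}
\Lambda=\Lambda^{-1}-\partial_l(\partial_l\Lambda^{-1}).
\end{equation}

Let $\sum_{k\ge0}\varphi_k=1$ be a Littlewood--Paley partition. Here $\varphi_0$ is supported in $|\xi|\le2$, and $\varphi_k$ in $2^{k-1}\le|\xi|\le2^{k+1}$ for $k\ge1$. For a vector field $a$, $s>0$ and $1\le p,r\le\infty$, one has \cite[Lemma 2.100]{BCD}
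\begin{equation}\label{bcd}
\big\|2^{sk}\|[\varphi_k(D),a\cdot\nabla]g\|_p\big\|_{\ell^r_k}\ls\|\nabla a\|_\infty\|g\|_{B^s_{p,r}}+\|\nabla g\|_\infty\|\nabla a\|_{B^{s-1}_{p,r}} .
\end{equation}

\underline{\it The three modes.} Set $V_{\pm1}=\Lambda q\pm id$ and $V_0=\omega$. We call $g=mV_\sigma$ a \emph{mode of sign} $\sigma\in\{0,\pm1\}$. Every component of $(q,\nabla q,\nabla u)$ is a linear combination of modes. Every mode satisfies $\|g\|_{H^N}\ls\cE$, $\|g\|_{W^{M,5}}\ls Z$ and $\|Jg\|_{H^N}\ls\cD$. From \eqref{sym} and \eqref{eqd},
\begin{align*}
D_t\Lambda q&=-c\Lambda d-[\Lambda,c]d-[\Lambda,u_l]\partial_lq,\\
D_td&=c\Lambda^2q-\nabla c\cdot\nabla q+(n-cq)-\partial_iu_j\partial_ju_i+\ep\dv(\rho^{-1}Lu).
\end{align*}
Note that $n-cq=O(q^2)$. We commute these equations and \eqref{eqom} with $m$, using \eqref{cal2} and \eqref{Lam}. A mode of sign $\sigma$ then satisfies
\begin{equation}\label{mode}
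D_tg=i\sigma c\Lambda g+\mathcal R+\ep m\ell_\sigma(\rho^{-1}Lu),\qquad\|\mathcal R\|_{H^N}\ls Z\cE,\quad\|\mathcal R\|_{W^{M,5}}\ls Z^2,
\end{equation}
where $\ell_{\pm1}=\pm i\dv$ and $\ell_0=\curl$.

\subsection{Estimate of the cubic terms}

The cubic terms in the energy identity are of size $Z\cE^2$, and $Z$ is only known to be square integrable. The next lemma overcomes this.

\begin{lemma}\label{cubic}
Assume \eqref{boot}. If $g_1,g_2,g_3$ are modes and $|\alpha_1|+|\alpha_2|+|\alpha_3|\le2N$, then
\[
\Big|\int_0^t\!\!\int\partial^{\alpha_1}g_1\,\partial^{\alpha_2}g_2\,\partial^{\alpha_3}g_3\,dx\,ds\Big|\ls\delta^3,\qquad0\le t\le T .
\]
\end{lemma}

\begin{proof}
Let $\sigma_j$ be the sign of $g_j$. Put $h_j=\varphi_{k_j}(D)g_j$ and $I=\int\prod_j\partial^{\alpha_j}h_j\,dx$. By symmetry we may assume $k_1\le k_2\le k_3$. We write $k=k_2$. Then $I=0$ unless $k_3\le k+3$, and the derivatives cost at most $C2^{2Nk}$. We sum over three regions.

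\emph{Case 1: $2^k>\ep^{-1/2}$.} The symbol of $J$ is bounded below on the spectrum of $h_2$. Thus $\sum|I|\ls Z\cD\cE$, and the time integral is $O(\delta^3)$.

\emph{Case 2: $2^k\le\ep^{-1/2}$, and $\sigma_j=0$ for some $j$ with $k_j\le k_1+10$.} Let $k_*$ be defined by $2^{k_*}=2^{20}\ep^{-\gamma}$. For $k\le k_*$ we use $|I|\ls2^{2Nk}\|\omega\|_2Z\cE$. Since $\|\omega\|_{L^2L^2}\ls\delta\ep^{1/4}$, these terms contribute at most
\[
C2^{(2N+1)k_*}\ep^{1/4}\delta^3\ls\delta^3 .
\]
For $k>k_*$, Bernstein's inequality gives $\|h_j\|_\infty\ls2^{k_j/2}\|\omega\|_4\ls2^{k_j/2}\ep^{1-\gamma}\delta$. The other two factors have frequency comparable to $2^k$, so each has $L^2$ norm at most $C2^{-Nk}\ep^{-1/2}2^{-k}\cD$. These terms contribute at most
\[
C\delta^3\ep^{-\gamma}\sum_{k>k_*}2^{-3k/2}\ls\delta^3 .
\]

\emph{Case 3: the remaining indices.} Now $2^k\le\ep^{-1/2}$ and $\sigma_1\neq0$, and $\sigma_j=0$ is possible only if $k_j>k_1+10$. Consider the phase
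\[
\Theta(\zeta,\xi)=\sigma_1\jb\zeta+\sigma_2\jb\xi+\sigma_3\jb{\xi+\zeta}
\]
for $\zeta,\xi,\xi+\zeta$ in slight enlargements of the supports of $\varphi_{k_1},\varphi_{k_2},\varphi_{k_3}$. We claim that, with an absolute exponent $C$,
\begin{equation}\label{phase}
|\partial_\xi^\alpha\partial_\zeta^\beta\Theta^{-1}|\ls2^{Ck_1}2^{-k|\alpha|},\qquad|\alpha|,|\beta|\le4 .
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $k\le k_1+7$, no sign vanishes. Then \eqref{phase} follows from \eqref{nonres} and the boundedness of the derivatives of $\Theta$.
\item If $k\ge k_1+8$ and $\sigma_2+\sigma_3\ne0$, then $|\Theta|\sim2^k$ and $|\partial_\xi^\alpha\partial_\zeta^\beta\Theta|\ls2^{k-k|\alpha|}$.
\item If $k\ge k_1+8$ and $\sigma_2+\sigma_3=0$, then $|\Theta|\gtrsim2^{-k_1}$, either by \eqref{nonres} or because $\Theta=\pm\jb\zeta$. The mean value theorem gives $|\partial_\xi^\alpha\partial_\zeta^\beta\Theta|\ls2^{k_1-k|\alpha|}$.
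\end{itemize}
This proves the claim.

Multiply the symbol of $I$ by the enlarged cutoffs and divide it by $i\Theta$. The result is the symbol of a trilinear form
\[
\fT(h_1,h_2,h_3)=\iiint\cK(z,y)h_1(x-z)h_2(x-y)h_3(x)\,dz\,dy\,dx .
\]
By \eqref{phase} and integration by parts, there is an absolute integer $C_0$ such that
\begin{equation}\label{kernel}
\iint\Big((1+2^k|y|)|\cK|+|z||\nabla_z\cK|+|y||\nabla_y\cK|\Big)dz\,dy\ls\Omega:=2^{2Nk+C_0k_1}.
\end{equation}
The same bound holds for the form $\fT'$ whose symbol has the additional factor $\Theta-\sigma_1\jb\zeta$, since $(\Theta-\sigma_1\jb\zeta)/\Theta=1-\sigma_1\jb\zeta/\Theta$. We fix $M=C_0+3$. Writing $H=\Omega\|h_1\|_\infty\|h_2\|_2\|h_3\|_2$, we have
\begin{equation}\label{sumH}
|\fT(h_1,h_2,h_3)|\ls H,\qquad\sum2^{k_1}H\ls Z\cE^2 .
\end{equation}

By \eqref{mode},
\begin{equation}\label{eqh}
\partial_th_j=i\sigma_j\Lambda h_j-u\cdot\nabla h_j+i\sigma_j(c-1)\Lambda h_j+r_j+\ep s_j .
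\end{equation}
Here $s_j=\varphi_{k_j}(D)m\ell_{\sigma_j}(\rho^{-1}Lu)$, and $r_j$ consists of $\varphi_{k_j}(D)\mathcal R$ and the commutators of $\varphi_{k_j}(D)$ with $u\cdot\nabla$ and $c\Lambda$. By \eqref{bcd}, \eqref{Lam} and Bernstein's inequality,
\begin{equation}\label{rs}
\begin{gathered}
\|r_j\|_2\ls2^{-Nk_j}e_{k_j}Z\cE,\qquad\|r_j\|_\infty\ls2^{(1-M)k_j}Z^2,\\
\ep\|s_j\|_2\ls\ep^{1/2}2^{(1-N)k_j}e_{k_j}\cD\ls2^{-Nk_j}e_{k_j}\cD,
\end{gathered}
\end{equation}
where $\sum_le_l(t)^2\le1$. We differentiate $\fT(h_1,h_2,h_3)$ in time. The first terms on the right of \eqref{eqh} add up to $I$. We now estimate the others.

After integration by parts, the three transport terms add up to a form of the same kind, with $\cK$ replaced by
\[
(u(x)-u(x-z))\cdot\nabla_z\cK+(u(x)-u(x-y))\cdot\nabla_y\cK+(d(x)+d(x-y)+d(x-z))\cK .
\]
By \eqref{kernel} this is $O(ZH)$.

Put $a=c-1$. The term containing $a\Lambda h_1$ is $O(2^{k_1}ZH)$. In the term containing $a\Lambda h_2$ we replace $a(x-y)$ by $a(x)$, with an error $O(ZH)$ by \eqref{kernel}. In the term containing $a\Lambda h_3$ we replace this function by $\Lambda(ah_3)$, with an error $O(ZH)$ by \eqref{cal}. Up to the factor $i$, what remains of these two terms is
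\[
\fT(h_1,\sigma_2\Lambda h_2,ah_3)+\fT(h_1,h_2,\sigma_3\Lambda(ah_3))=\fT'(h_1,h_2,ah_3)=O(ZH).
\]

By \eqref{rs}, the terms with $r_j$ sum to $O(Z^2\cE^2)$, and those with $\ep s_2$ or $\ep s_3$ sum to $O(Z\cD\cE)$. For the term with $\ep s_1$ and $k\ge1$ we use
\[
\ep\|s_1\|_\infty\ls\ep^{1/2}2^{(2-N)k_1}\cD,\qquad\ep^{1/2}\|h_2\|_2\ls\|Jh_2\|_2,
\]
and the sum is $O(\cD^2\cE)$. For $k=0$ we bound it by $C\ep\|s_1\|_2\|h_2\|_\infty\|h_3\|_2\ls\cD Z\cE$. Summing over Case 3, we obtain
\[
\Big|\sum I-\frac d{dt}\sum\fT\Big|\ls\cE(Z^2+\cD^2),\qquad\sum|\fT|\ls\cE^3 .
\]
Integration in time completes the proof.
\end{proof}

\subsection{Energy estimates for the nonlinear system}

\begin{proposition}[$L^2$ theory]\label{propL2}
Under \eqref{data1}, \eqref{data2} and \eqref{boot}, we have $\mathcal N_1(T)\ls\delta_1$.
\end{proposition}

\begin{proof}
\underline{\it Step 1: The highest order energy.} Let $U=(q,\nabla q,d,\omega)$. By \eqref{sym}--\eqref{eqom},
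\[
D_tU=c\,\mathcal AU+\mathcal Q+\ep\big(0,0,\dv(\rho^{-1}Lu),\curl(\rho^{-1}Lu)\big).
\]
Here $\mathcal A(U_1,U_2,U_3,U_4)=(-U_3,-\nabla U_3,U_1-\dv U_2,0)$ is skew-adjoint, and $\mathcal Q$ is a quadratic form in $(q,\nabla q,\nabla u)$ with coefficients smooth in $q$. We apply $\partial^\alpha$, multiply by $\partial^\alpha U$, integrate, and sum over $|\alpha|\le N$.

The viscous terms give $-\ep\sum\int\partial^\alpha(\rho^{-1}Lu)\cdot\partial^\alpha\Delta u$. Since $H^N$ is an algebra and $n$ is small, this is at most $-c_0\ep\|\nabla^2u\|_{H^N}^2$ for some $c_0>0$. After one integration by parts in the leading terms, every other term has the form
\[
\int G(q)\,\partial^{\alpha_1}g_1\cdots\partial^{\alpha_l}g_l\,\partial^\alpha g_0\,dx,\qquad l\ge2,\quad|\alpha_1|+\dots+|\alpha_l|\le N,
\]
where the $g_j$ are components of $(q,\nabla q,\nabla u)$. If $l\ge3$, this is $O(Z^2\cE^2)$ by the Moser inequality. If $l=2$, we replace $G(q)$ by $G(0)$ with the same error and apply Lemma \ref{cubic}. Hence
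\begin{equation}\label{step1}
\|\cE\|_{L^\infty}^2+\ep\|\nabla^2u\|_{L^2H^N}^2\ls\delta_0^2+\delta^3 .
\end{equation}

\underline{\it Step 2: The dissipation of the density.} Let $q_\alpha=\partial^\alpha q$ and $d_\alpha=\partial^\alpha d$, with $|\alpha|\le N$. Then
\[
D_tq_\alpha=-d_\alpha+F_1,\qquad D_td_\alpha=\Lambda^2q_\alpha+F_2+\dv F_3+\ep\dv\partial^\alpha(\rho^{-1}Lu),
\]
with $\|F_j\|_2\ls Z\cE$. With $G_\ep=(1-\ep\Delta)^{-1}$ we have $J^2=I-G_\ep$, and therefore
\[
[J^2,u\cdot\nabla]g=-\ep G_\ep\big(2\partial_l(\partial_lu\cdot\nabla G_\ep g)-\Delta u\cdot\nabla G_\ep g\big).
\]
This is $O(Z\|Jg\|_2)$ in $L^2$. In the time derivative of $\int J^2q_\alpha\,d_\alpha$, the transport terms equal $\int(d\,J^2q_\alpha-[J^2,u\cdot\nabla]q_\alpha)d_\alpha$, which is $O(Z\cD\cE)$. Since the symbol of $J$ is at most $\min(1,\ep^{1/2}|\xi|)$, we get
\[
\frac d{dt}\int J^2q_\alpha\,d_\alpha\,dx\ge\tfrac12\|J\Lambda q_\alpha\|_2^2-C\ep\|\nabla^2u\|_{H^N}^2-CZ\cD\cE .
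\]
The integral on the left is $O(\cE^2)$. Together with \eqref{step1}, this gives $\|\cD\|_{L^2}\ls\delta_1$.

\underline{\it Step 3: The energy of the vortical flow.} Let $a=\rho^{-1}-1$. Since $w\cdot\nabla w$ is a gradient,
\[
\partial_tv+\PP(v\cdot\nabla w+u\cdot\nabla v)=\ep F_4,\qquad F_4=\mu\Delta v+\PP(\mu a\Delta v+a\nabla d).
\]
Let $\Sigma=\nabla^2\Delta^{-1}-\frac12I$, so that $\Sigma d=\nabla w-\frac12dI$ and $\Sigma n=\nabla E-\frac12nI$. Then
\begin{equation}\label{venergy}
\frac12\frac d{dt}\|v\|_2^2=-\int\Sigma d:v\otimes v\,dx+\ep\int v\cdot F_4\,dx .
\end{equation}
We remove the first term on the right by means of the electric field. From $D_tn=-d-nd$, \eqref{cal2} in $W^{1,5}$, and \eqref{cal},
\begin{gather*}
\|D_t\Sigma n+\Sigma d\|_\infty\ls Z^2,\\
\|D_tv-\ep F_4\|_2=\|\PP(v\cdot\nabla w)+[\PP,u\cdot\nabla]v\|_2\ls Z\|v\|_2 .
\end{gather*}
Define $\mathcal V=\frac12\|v\|_2^2-\int\Sigma n:v\otimes v\,dx$. It is comparable to $\|v\|_2^2$. The cubic term in \eqref{venergy} cancels in its derivative, and
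\[
\mathcal V'=\ep\int(v-2(\Sigma n)v)\cdot F_4\,dx+O(Z^2\|v\|_2^2).
\]
We integrate by parts in the terms containing $\Delta v$. They give
\[
-\ep\mu\|\nabla v\|_2^2+\ep\,O\big(\delta\|\nabla v\|_2^2+Z\|v\|_2\|\nabla v\|_2\big).
\]
Thus
\[
\mathcal V'+\tfrac12\ep\mu\|\nabla v\|_2^2\ls Z^2\mathcal V+\ep\|a\nabla d\|_2\,\mathcal V^{1/2}.
\]
By interpolation,
\[
\ep\|a\nabla d\|_{L^1L^2}\ls\ep\|n\|_{L^2L^5}\|\nabla d\|_{L^2L^5}^{2/3}\|\nabla d\|_{L^2L^2}^{1/3}\ls\delta^2\ep^{5/6}.
\]
Gronwall's inequality now yields $\|v\|_{L^\infty L^2}+\ep^{1/2}\|\nabla v\|_{L^2L^2}\ls\delta_1\ep^{3/4}$.

\underline{\it Step 4: The vorticity.} By \eqref{eqom}, $\varpi=\omega/\rho$ satisfies
\[
\rho D_t\varpi=\ep\mu\dv(\nabla\varpi+\varpi\nabla\log\rho)+\ep\nabla^\perp\rho^{-1}\cdot\nabla d .
\]
We multiply by $\varpi^3$ and absorb the term containing $\nabla\varpi\cdot\nabla\log\rho$ by Young's inequality. This gives
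\[
\frac d{dt}\int\rho\varpi^4dx\ls\ep Z^2\big(\|\varpi\|_4^4+\|\varpi\|_4^3\big).
\]
Hence $\|\omega\|_{L^\infty L^4}\ls\delta_0\ep^{1-\gamma}+\delta^2\ep$, and the proof is complete.
\end{proof}

\section{$L^p$ time decay}\label{sec4}

\subsection{$L^p$ decay for the linear semigroup}

\begin{lemma}\label{lin}
There is an absolute integer $l_0$ such that, for $1<a\le2\le p<\infty$, $j\in\{0,1\}$ and $\theta=\min(\frac2a-1,1-\frac2p)$,
\begin{equation}\label{LaLp}
\|\nabla^je^{tA}g\|_p\ls\jb t^{-\theta}(1+\ep t)^{-(\frac1a-\frac1p-\theta)-\frac j2}\|g\|_{W^{l_0,a}} .
\end{equation}
If \eqref{data1} holds with $N$ large, then $f_0=(\rho_0-1,\dv u_0)^t$ satisfies
\begin{equation}\label{lindata}
\|e^{tA}f_0\|_{W^{M+1,5}}\ls\delta_0\jb t^{-3/5},\qquad\|\nabla\Delta^{-1}e^{tA}f_0\|_{10/3}\ls\delta_0\jb t^{-1/5}.
\end{equation}
\end{lemma}

\begin{proof}
At higher frequencies, \eqref{LaLp} follows from \eqref{high} and Sobolev embedding. At lower frequencies we use \eqref{low}. For $a_1\le a_2$, the operator $\nabla^je^{\ep t\Delta/2}\Lambda^{-4}$ maps $L^{a_1}$ to $L^{a_2}$ with norm $O((1+\ep t)^{-(1/a_1-1/a_2)-j/2})$. If $a'\le p$, we apply \eqref{disp} from $L^a$ to $L^{a'}$ and then this bound. Otherwise we apply this bound from $L^a$ to $L^{p'}$ and then \eqref{disp}.

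Interpolation on each dyadic block gives $L^1\cap H^{N+1}\subset W^{j,5/4}\cap W^{j,10/7}$ for $j\le2N/5$. With \eqref{LaLp}, this proves the first estimate in \eqref{lindata}. It also bounds the contributions of $u_0$ and of $(1-\chi(|D|^2))n_0$ to the second one by $C\delta_0\jb t^{-2/5}$.

We split the rest of $n_0$ into pieces with $|\xi|\sim2^k$, $k\le0$. By Bernstein's inequality and \eqref{LaLp}, used with $a=p=2$ or with $a=p'=\frac{10}7$, each piece contributes at most
\[
C\min\big(2^{2k/5},\ \jb t^{-2/5}2^{-2k/5}\big)\|n_0\|_1 .
\]
The sum over $k$ is $O(\delta_0\jb t^{-1/5})$.
\end{proof}

We shall use the following cases of \eqref{LaLp}, each with a loss of $l_0$ derivatives:
\begin{equation}\label{table}
\begin{array}{llll}
\text{(a)}&e^{tA}:&L^{5/4}\to L^5,&\jb t^{-3/5};\\[1mm]
\text{(b)}&\nabla e^{tA}:&L^{20/13}\to L^5,&\ep^{-13/20}t^{-19/20};\\[1mm]
\text{(c)}&e^{tA}:&L^{10/7}\to L^{10/3},&\jb t^{-2/5};\\[1mm]
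\text{(d)}&e^{tA}:&L^{5/4}\to L^{10/3},&\ep^{-1/10}t^{-1/2};\\[1mm]
\text{(e)}&\nabla e^{tA}:&L^{4/3}\to L^{10/3},&\ep^{-11/20}t^{-19/20}.
\end{array}
\end{equation}

\subsection{Transformation of the nonlinear system}

As in \cite{LMZ}, estimate \eqref{lindata} shows that $u$ and $E$ decay more slowly than the density. We therefore distinguish three types of factors.
\begin{itemize}
\item $\W$ denotes a component of $\nabla E$, $\nabla w$ or $\nabla v$, or a smooth function of $n$ vanishing at $0$.
\item $\Sm$ denotes a component of $v$, or $\ep\W$. These factors are small with $\ep$.
\item $\Y$ denotes a component of $E$ or $w$, or any factor $\W$ or $\Sm$.
\end{itemize}
We write $\M(g_1,\dots,g_l)$ for a finite sum of multilinear expressions in $g_1,\dots,g_l$ and possibly further factors $\Y$. The expressions are built from derivatives, Riesz transforms, products, and bilinear Fourier multipliers whose symbols are smooth and independent of $\ep$, with derivatives of polynomial growth.

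After division by large powers of $\jb\cdot$ in both variables, such a symbol is the Fourier transform of an $L^1$ function. So H\"older's inequality holds with a loss of derivatives. More precisely, suppose that the further factors are bounded in $W^{K,10/3}$. Then
\begin{equation}\label{holder}
\|\M(g_1,\dots,g_l)\|_{W^{M+l_0+3,a}}\ls\prod_i\|g_i\|_{W^{K,p_i}}\quad\text{if }\ \sum_i\frac1{p_i}\ge\frac1a,
\end{equation}
for $1<a<\infty$ and $2\le p_i<\infty$. To see this, enlarge the exponents of all factors by Sobolev embedding, keeping them finite, until their reciprocals add up to $1/a$. All intermediate exponents then lie in $(1,\infty)$. Only finitely many expressions occur below, so $K\ge M+4$ is an absolute integer. We now fix $N\ge100K+1$, large enough for Lemma \ref{lin}.

The Leibniz rule holds for these expressions. Each $\W$ is a sum of derivatives of factors $\Y$ and of a product $\W\W$. Moving the derivative, we find
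\begin{equation}\label{move}
\M(\Sm,\W)=\M(\nabla\Sm,\Y)+\dv\M(\Sm,\Y)+\M(\Y,\Y,\W).
\end{equation}

\begin{lemma}\label{nf}
There is a function $F=f+\dv\M(\Y,\W)$ which satisfies both
\begin{equation}\label{F1}
(\partial_t-A)F=\M(\Y,\W,\W)+\M(\Y,\Y,\Y,\W)+\ep\M(\nabla\W,\nabla\W)+\dv\M(\Sm,\W)
\end{equation}
and
\begin{equation}\label{F2}
(\partial_t-A)F=\dv\big[\M(\Y,\Y,\W)+\M(\nabla\Sm,\Y)+\dv\M(\Sm,\Y)\big].
\end{equation}
\end{lemma}

The point of \eqref{F1} is that no general term $\M(\Y,\Y,\W)$ appears. For charged data such a term decays too slowly to be used in the estimate of $Z$.

\begin{proof}
Let $h(n)=\int_1^{1+n}s^{-1}P'(s)\,ds=n+\beta n^2+O(n^3)$. Using $\dv(w\cdot\nabla v)=\dv(v\cdot\nabla w-dv)$, we write the equations for $n$ and $d$ as
\begin{equation}\label{eqf}
(\partial_t-A)f=-\partial_i(w_if)+Q_0+\dv G_0,
\end{equation}
where
\begin{align*}
Q_0&=\big(0,\ -\dv(w\cdot\nabla w-dw)-\beta\Delta n^2\big)^t=\M(\W,\W),\\
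G_0&=\big(-nv,\ dv-v\cdot\nabla(u+w)-\nabla(h-n-\beta n^2)+\ep(\rho^{-1}-1)Lu\big)^t\\
&=\M(\Sm,\W)+\M(\W,\W,\W).
\end{align*}
For $Q_0$ we used $\dv(w\cdot\nabla w-dw)=\partial_iw_j\partial_jw_i-d^2$.

\underline{\it Step 1: Removal of the transport.} Define
\begin{equation}\label{gal}
\cT g=g-\partial_j(E_jg)+\tfrac12\partial_i\partial_j(E_iE_jg).
\end{equation}
This is the second order Taylor expansion of the push-forward by $x\mapsto x+E$. By \eqref{rot}, $\partial_tE=-w+e$ with $e=-\QQ(nu)=\M(\Y,\W)$. A direct computation gives
\begin{align*}
(\partial_t\cT)f-\cT\partial_i(w_if)={}&-\partial_j\big((e_j+w_i\partial_iE_j)f\big)+\partial_i\partial_j(e_iE_jf)\\
&-\tfrac12\partial_i\partial_j\big(E_iE_j\partial_l(w_lf)\big).
\end{align*}
The terms $\partial_i(w_if)$ and $\partial_j(E_j\partial_i(w_if))$ have cancelled. Next, by \eqref{A},
\[
[\cT,A]f=(A_1+\ep A_2)\Big(\partial_j([\Delta,E_j]f)-\tfrac12\partial_i\partial_j([\Delta,E_iE_j]f)\Big),
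\]
and each commutator places at least one derivative on a factor $E$. Finally,
\[
(\cT-I)(Q_0+\dv G_0)=\dv\big[\M(\Y,\W,\W)+\M(\Sm,\W)\big].
\]
Since $(\partial_t-A)\cT f=\cT(\partial_t-A)f+(\partial_t\cT)f+[\cT,A]f$, we conclude that
\begin{equation}\label{eqTf}
(\partial_t-A)\cT f=Q(f,f)+\dv\big[\M(\Y,\W,\W)+\M(\Y,\Y,\Y,\W)+\M(\Sm,\W)\big],
\end{equation}
where $Q(f,f)=Q_0+A_1\partial_j([\Delta,E_j]f)$.

\underline{\it Step 2: Removal of $Q$.} Since $(E,w)=\nabla\Delta^{-1}f$, we may regard $Q$ as a symmetric translation invariant bilinear operator. It has the two forms
\begin{equation}\label{two}
Q(f,g)=\M(f,g)=\dv\M(\nabla\Delta^{-1}f,g).
\end{equation}
This is clear for all terms except the first one in $Q_0$. For that term it follows from
\[
\partial_iw_j\partial_jw_i'-dd'=\dv(w\cdot\nabla w'-d'w),
\]
where the primes refer to $g$.

Let $A^0=A_0+A_1\Delta$. Its eigenprojections $\Pi_\sigma=\frac12(I-i\sigma\Lambda^{-1}A^0)$, $\sigma=\pm1$, have smooth symbols, and $A^0\Pi_\sigma=i\sigma\Lambda\Pi_\sigma$. For each choice of signs, divide the symbol of $\Pi_{\sigma_0}Q(\Pi_{\sigma_1}f,\Pi_{\sigma_2}g)$ by
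\[
i\big(\sigma_0\jb{\xi_1+\xi_2}-\sigma_1\jb{\xi_1}-\sigma_2\jb{\xi_2}\big),
\]
and let $B(f,g)$ be the sum of the resulting operators. By \eqref{nonres}, $B$ also has both forms \eqref{two}. It is symmetric, and $A^0B(f,f)-2B(f,A^0f)=Q(f,f)$.

Set $F=\cT f+B(f,f)$. By \eqref{eqf}, $(\partial_t-A^0)f=\ep A_2\Delta f+\M(\Y,\W)$. Hence
\[
(\partial_t-A)B(f,f)=-Q(f,f)+B(f,\M(\Y,\W))+2\ep B(f,A_2\Delta f)-\ep A_2\Delta B(f,f).
\]
The first term cancels $Q$ in \eqref{eqTf}. The second is both $\M(\Y,\W,\W)$ and $\dv\M(\Y,\Y,\W)$. The last is $\dv\M(\Sm,\W)$. The third is $\dv\M(\nabla\Sm,\Y)$ by \eqref{two}, and it also equals
\[
2\ep\partial_lB(f,A_2\partial_lf)-2\ep B(\partial_lf,A_2\partial_lf)=\dv\M(\Sm,\W)+\ep\M(\nabla\W,\nabla\W).
\]
This proves \eqref{F1}. Together with \eqref{move}, it also proves \eqref{F2}.
\end{proof}

\subsection{$L^p$ decay for the nonlinear system}

By \eqref{rot} and \eqref{sym}, $|X'|\ls X+\delta$. We have $X(0)\ls\delta_0$ and $\|X\|_{L^6}\le\delta$, so Gronwall's inequality on unit intervals gives
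\begin{equation}\label{Lip}
X(t)+|X'(t)|\ls\delta .
\end{equation}
Define
\[
\psi(t)=(Z(t)/\delta)^2+(X(t)/\delta)^6 .
\]
Then $\psi\ls1$ and $\int_0^T\psi\,dt\le2$.

\begin{proposition}[$L^p$ theory]\label{propLp}
Under \eqref{data1}, \eqref{data2} and \eqref{boot}, we have for $0\le t\le T$
\begin{align}
Z(t)&\ls\delta_0\jb t^{-3/5}+\delta^2\psi(t)^{1/2}+\delta^2\int_0^t\jb{t-s}^{-3/5}\psi(s)^{19/20}ds+\eta_1(t),\label{Zest}\\
X(t)&\ls\delta_0\jb t^{-1/5}+\delta^2\psi(t)^{1/2}+\delta^2\int_0^t\jb{t-s}^{-2/5}\psi(s)^{4/5}ds+\eta_2(t),\label{Xest}
\end{align}
where $\|\eta_1\|_{L^2}+\|\eta_2\|_{L^6}\ls\delta_1\ep^{1/30}$. In particular, $\mathcal N_2(T)\ls\delta_1$.
\end{proposition}

\begin{proof}
\underline{\it Step 1: Bounds for the factors.} Since $H^N\subset W^{N-1,5}$ and $N-1\ge100K$, interpolation gives $\|\W\|_{W^{K,5}}\ls Z^{0.99}\delta^{0.01}$. Interpolating again with $\|\W\|_{H^K}\ls\delta$, we get
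\begin{equation}\label{fac1}
\|\W\|_{W^{K,5}}\ls\delta\psi^{0.495},\qquad\|\W\|_{W^{K,4}}\ls\delta\psi^{2/5},\qquad\|\Y\|_{W^{K,10/3}}\ls\delta\psi^{1/6}.
\end{equation}
In the same way $\|\nabla\W\|_{W^{K,5}}\ls Z^{0.99}\|\nabla\W\|_{H^N}^{0.01}$. By \eqref{diss},
\begin{equation}\label{fac2}
\begin{gathered}
\|\nabla\W\|_{L^2H^N}\ls\delta\ep^{-1/2},\qquad\|\W\|_{L^2W^{K+1,5}}\ls\delta\ep^{-0.005},\\
\|\nabla\W\|_{L^2W^{K,10/3}}\ls\delta\ep^{-1/4},
\end{gathered}
\end{equation}
where the last bound follows from the first two.

For $v$ we interpolate between the $L^2$ and $H^N$ bounds of Proposition \ref{propL2}. For $\ep\W$ we use that proposition directly. This gives
\begin{equation}\label{fac3}
\|\Sm\|_{L^\infty H^K}\ls\delta_1\ep^{0.74},\quad\|\nabla\Sm\|_{L^2H^K}\ls\delta_1\ep^{0.24},\quad\|\Sm\|_{L^{20}W^{K,20/9}}\ls\delta_1\ep^{0.69}.
\end{equation}
The last bound uses $\|g\|_{20/9}\ls\|g\|_2^{9/10}\|\nabla g\|_2^{1/10}$. Similarly, $\|v\|_{10/3}\ls\|v\|_2^{3/5}\|\nabla v\|_2^{2/5}$ gives $\|v\|_{L^6L^{10/3}}\ls\delta_1\ep^{1/2}$.

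\underline{\it Step 2: Reduction to $F$.} We have
\[
Z\ls\|f\|_{W^{M+1,5}}+\|\nabla v\|_{H^K},\qquad X\ls\|\nabla\Delta^{-1}f\|_{10/3}+\|v\|_{10/3}.
\]
By Step 1, the terms with $v$ may be included in $\eta_1$ and $\eta_2$. By \eqref{holder} and \eqref{fac1}, replacing $f$ by $F$ causes errors $O(\delta^2\psi^{1/2})$.

We apply Duhamel's formula to $F$. At $t=0$, the expression $\M(\Y,\W)$ in Lemma \ref{nf} is $O(\delta_0^2)$ in the norms \eqref{holder} with $a=\frac54$ and $a=\frac{10}7$, because $\frac3{10}+\frac12=\frac45$. So \eqref{lindata} and \eqref{table}(a),(c) bound the contribution of $e^{tA}F(0)$ by the first terms in \eqref{Zest} and \eqref{Xest}. In the next two steps, the spatial norms of the forcing include $M+l_0+3$ derivatives.

\underline{\it Step 3: Estimate of $Z$.} We use \eqref{F1}. By \eqref{holder} and \eqref{fac1},
\[
\|\M(\Y,\W,\W)\|_{5/4}\ls\delta^3\psi^{\frac16+\frac45},\qquad\|\M(\Y,\Y,\Y,\W)\|_{5/4}\ls\delta^4\psi^{\frac12+0.495}.
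\]
Both exponents exceed $\frac{19}{20}$, so \eqref{table}(a) gives the integral in \eqref{Zest}. By \eqref{fac2} and \eqref{fac3},
\[
\ep\|\M(\nabla\W,\nabla\W)\|_{L^1L^{5/4}}\ls\delta^2\ep^{1/4},\qquad\|\M(\Sm,\W)\|_{L^{20/11}L^{20/13}}\ls\delta^2\ep^{0.685}.
\]
For the first term we use (a) and $\jb t^{-3/5}\in L^2$. For the second we use (b) and the Hardy--Littlewood--Sobolev inequality, by which convolution with $t^{-19/20}$ maps $L^{20/11}$ to $L^2$. Their contributions to $\|\eta_1\|_{L^2}$ are $O(\delta^2\ep^{1/4})$ and $O(\delta^2\ep^{0.035})$. This proves \eqref{Zest}.

\underline{\it Step 4: Estimate of $X$.} We use \eqref{F2} and the boundedness of $\nabla\Delta^{-1}\dv$ on $L^{10/3}$. First,
\[
\|\M(\Y,\Y,\W)\|_{10/7}\ls\delta^3\psi^{\frac13+0.495}\ls\delta^3\psi^{4/5},
\]
and \eqref{table}(c) gives the integral in \eqref{Xest}. Next, by \eqref{fac1} and \eqref{fac3},
\[
\|\M(\nabla\Sm,\Y)\|_{L^{3/2}L^{5/4}}\ls\delta^2\ep^{0.24},\qquad\|\M(\Sm,\Y)\|_{L^{60/13}L^{4/3}}\ls\delta^2\ep^{0.69}.
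\]
Convolution with $t^{-1/2}$ maps $L^{3/2}$ to $L^6$, and convolution with $t^{-19/20}$ maps $L^{60/13}$ to $L^6$. By (d) and (e), both terms contribute $O(\delta^2\ep^{0.14})$ to $\|\eta_2\|_{L^6}$. This proves \eqref{Xest}.

Finally, $\jb t^{-3/5}\in L^{20/11}$ and $\jb t^{-2/5}\in L^{30/11}$. Young's inequality in the forms
\begin{equation}\label{young}
L^{20/11}*L^{20/19}\subset L^2,\qquad L^{30/11}*L^{5/4}\subset L^6
\end{equation}
gives $\|Z\|_{L^2}+\|X\|_{L^6}\ls\delta_1$.
\end{proof}

\underline{\it The proof of Theorem \ref{thm1}.} By Propositions \ref{propL2} and \ref{propLp}, assumption \eqref{boot} implies
\[
\mathcal N_1(T)+\mathcal N_2(T)\le C_*(\delta_0+\delta^{3/2}),
\]
with $C_*\ge1$ independent of $\ep$ and $T$. We may assume that the left side is at most $C_*\delta_0$ at $T=0$. Take $\delta=4C_*\delta_0$. If $\delta_*$ is small, the right side is at most $\delta/2$. By continuity and the short time theory, the solution is global and \eqref{boot} holds with $T=\infty$. Together with \eqref{Lip}, this gives \eqref{class}--\eqref{est2}.

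It remains to prove the decay. Let $\Gamma(\tau)=\int_\tau^\infty\psi\,dt$, and let $\tau\ge1$. We take the $L^2$ norm of \eqref{Zest} and the $L^6$ norm of \eqref{Xest} over $t\ge2\tau$, and split the integrals at $s=\tau$. For $s\le\tau$ only the tails of the kernels occur, and
\[
\|\jb t^{-3/5}\|_{L^{20/11}(\tau,\infty)}\ls\tau^{-1/20},\qquad\|\jb t^{-2/5}\|_{L^{30/11}(\tau,\infty)}\ls\tau^{-1/30}.
\]
By \eqref{young} and $\Gamma\le2$, we obtain
\[
\Gamma(2\tau)\le C\delta^2\Gamma(\tau)+C\big(\tau^{-1/10}+\ep^{1/15}\big).
\]
Since $C\delta^2\le\frac12$, iteration gives $\Gamma(t)\ls\jb t^{-1/10}+\ep^{1/15}$. By \eqref{Lip}, $(X(t)/\delta)^7\ls\Gamma(t)$. Sobolev embedding, interpolation and \eqref{fac1} now give
\[
\|(n,u,E)(t)\|_\infty\ls\|(u,E)(t)\|_{W^{2,10/3}}\ls(\delta X(t))^{1/2}\ls\delta\,\Gamma(t)^{1/14}.
\]
This proves \eqref{est3}. It also proves the convergence to zero, because $\Gamma(t)\to0$ for each $\ep$. \hfill$\square$

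\bigskip
\underline{\it The proof of Theorems \ref{thm2} and \ref{thm3}.} Consider two solutions in the class \eqref{class} which satisfy \eqref{est1}, with the same $\rho_0$ and with viscosities $\ep,\ep'\in[0,1]$. Their difference $\Xi=(q-q',u-u',E-E')$ belongs to $L^2$. We apply the symmetric $L^2$ estimate to \eqref{loc}, treating the viscous terms as sources. This gives $\frac d{dt}\|\Xi\|_2^2\ls\|\Xi\|_2^2+(\ep+\ep')^2$, and hence
\begin{equation}\label{stab}
\|\Xi(t)\|_2\ls e^{Ct}\big(\|\Xi(0)\|_2+\ep+\ep'\big).
\end{equation}

If $\curl u_0=0$, then \eqref{data2} holds for every $\ep$. By \eqref{stab}, the solutions $(q,\tilde u,\tilde E)$ given by Theorem \ref{thm1} form a Cauchy family in $C([0,T];L^2)$ as $\ep\to0$, for every $T$. By \eqref{est1} and interpolation they converge in $C([0,T];H^N)$. The limit solves the Euler--Poisson system and inherits \eqref{est1}--\eqref{est3} with $\ep=0$. In particular it is irrotational. The short time theory gives its uniqueness and its continuity in $H^{N+1}$. This proves Theorem \ref{thm2}.

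In the setting of Theorem \ref{thm3}, estimate \eqref{stab} and interpolation give convergence in $L^\infty$, uniformly on every interval $[0,T]$. For $t\ge T$, the difference is at most $C\delta_0((1+T)^{-\kappa}+\ep^\kappa)$ by \eqref{est3}. We let $\ep\to0$ and then $T\to\infty$. \hfill$\square$

\end{document}
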